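\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cHom}{\mathcal{H}\mathrm{om}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\Diag}{\mathscr{D}}
\newcommand{\oDiag}{\overline{\mathscr{D}}}
\newcommand{\uDiag}{\underline{\mathscr{D}}}
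\newcommand{\Abe}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\uv}{{\underline{v}}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\oB}{\overline{B}}
\newcommand{\uB}{\underline{B}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\uT}{\underline{\mathcal{T}}}
\newcommand{\wT}{\widetilde{\mathcal{T}}}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\uDelta}{\underline{\Delta}}
\newcommand{\unabla}{\underline{\nabla}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of Koszul duality for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
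We give a short proof of the Koszul duality of Riche--Vay, which relates the Hecke categories of a realization of a Coxeter system and of the dual realization. We deform tilting complexes to curved complexes, in which the coefficient of the unit object is a Bott--Samelson bimodule for the dual realization. Taking this coefficient defines a Soergel functor for every Coxeter group, finite or not, and this functor is fully faithful by localization and a count of ranks. No convolution of free-monodromic complexes is used, so that the theorem is obtained without the bifunctoriality assumption of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Koszul duality for Hecke categories}

Be{\u\i}linson--Ginzburg--Soergel~\cite{bgs} established a Koszul duality for category $\mathcal{O}$. Bezrukavnikov--Yun~\cite{by} extended it to Kac--Moody groups, in a form which exchanges semisimple complexes and tilting sheaves. Modular versions are due to Achar--Riche~\cite{ar} for reductive groups, to Makisumi~\cite{mak} for Soergel bimodules of finite Coxeter groups, and to Achar--Makisumi--Riche--Williamson~\cite{amrw2} for Kac--Moody groups. Finally, Riche--Vay~\cite{rv} treated the Elias--Williamson category~\cite{ew} of an arbitrary Coxeter system.

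The proof in~\cite{rv} goes through the free-monodromic category of~\cite{amrw1}, and requires its convolution product to be a bifunctor on tilting objects. This is known for the main families of realizations, by a long argument, and is an additional hypothesis in general; see~\cite[\S 4.9]{rv}. The purpose of this paper is to give a short proof of the theorem of Riche--Vay in which this product does not appear.

\subsection{Statement}

Let $\fh$ be a realization of a Coxeter system $(W,S)$ over a field $\bk$, and let $\fh^*$ be the dual realization. Morphism spaces in the Hecke category are bimodules over a polynomial ring. Taking the quotient by the left, resp.~right, action and passing to bounded homotopy categories, one obtains triangulated categories $\RE(\fh)$, resp.~$\LE(\fh)$, with shift functors $(1)$ and $\la 1\ra=(-1)[1]$. For each $w\in W$, the category $\RE(\fh)$ contains a standard object $\oDelta_w$, a costandard object $\onabla_w$, an indecomposable tilting object $\oT_w$, and the image $\oB_w$ of an indecomposable object of the Hecke category. The corresponding objects of $\LE(\fh^*)$ are denoted $\uDelta^\wedge_w$, $\unabla^\wedge_w$, $\uT^\wedge_w$ and $\uB^\wedge_w$. (All of this is recalled in Section~\ref{sec:prelim}.) We prove the following statement, which is~\cite[Theorem~7.4]{rv}.

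\begin{theorem}
\label{thm:main}
Under the assumptions of~\S\ref{ss:conventions}, there is an equivalence of triangulated categories
\[
\kappa:\RE(\fh)\simto\LE(\fh^*)
\]
such that $\kappa\circ\la1\ra\cong(1)\circ\kappa$ and, for all $w\in W$,
\[
\kappa(\oDelta_w)\cong\uDelta^\wedge_w,\quad
\kappa(\onabla_w)\cong\unabla^\wedge_w,\quad
\kappa(\oB_w)\cong\uT^\wedge_w,\quad
\kappa(\oT_w)\cong\uB^\wedge_w.
\]
\end{theorem}

\subsection{Strategy}

Let $A$ be the polynomial ring attached to $\fh^*$. In Section~\ref{sec:curved} we attach to each expression $\uw$ an explicit curved complex $\wT_\uw$, which deforms a tilting complex over $A$. It is a sum of Bott--Samelson objects for $\fh$, with free $A$-modules as coefficients. The key observation is that \emph{the coefficient of the unit object in $\wT_\uw$ is the Bott--Samelson bimodule of $\uw$ for $\fh^*$, and taking this coefficient is a functor}. This is our functor $\V$.

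In Section~\ref{sec:V} we invert the coroots. Then $\wT_\uw$ splits into pieces indexed by subexpressions, each of which is both standard and costandard. It follows at once that $\V$ is faithful and takes values in Abe's category of bimodules~\cite{abe1}, and fullness follows by comparing graded ranks. The theorem is then a formal consequence, see Section~\ref{sec:koszul}.

In~\cite{rv} a functor $\V$ is available only for finite $W$, because it is corepresented by the tilting object of the longest element. For this reason the duality has to be defined there on generators, and checked on relations. Having $\V$ for all $W$ removes the need for the big tilting object and its coalgebra structure, for the images of the trivalent and $2m_{st}$-valent vertices, for the verification of relations, and for any monoidal structure on free-monodromic objects.

\subsection{Assumptions}

We keep the standard assumptions on $\fh$ and $\fh^*$ made in~\cite[\S 2.1 and \S 2.3]{rv}, and drop the bifunctoriality assumption. We use no result of~\cite{rv} or~\cite{amrw2}. Apart from general homological algebra, our inputs are the basic theorems on the Hecke category~\cite{ew}, its description by bimodules~\cite{abe1,abe2}, and the basic properties of standard, costandard and tilting objects~\cite{arv}. They are stated in Section~\ref{sec:prelim}. Each of them concerns one realization at a time, and each is also an input of~\cite{rv}.

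\subsection{Relation to earlier work}

Proving Koszul duality by means of a fully faithful functor $\V$ is Soergel's method~\cite{soergel}. For Kac--Moody groups it is carried out geometrically in~\cite{by}, and in a universal form by Eberhardt--Eteve~\cite{ee}. Our curved complexes are a pared-down form of the free-monodromic complexes of~\cite[Chap.~5]{amrw1}, and the functors of~\S\ref{ss:functors} are modeled on the objects $\wT_s$, $\widetilde\Delta_s$, $\widetilde\nabla_s$ considered there. Curved complexes of Soergel bimodules are also used by Gorsky--Hogancamp~\cite{gh}. Localization of free-monodromic objects comes from~\cite[Chap.~11]{amrw1}. The ideas of using it to land in Abe's category, and of proving fullness by comparing ranks, appear for finite $W$ in~\cite[\S 5]{rv}. According to~\cite{rv}, Hogancamp and Makisumi have announced a general proof of bifunctoriality. We have not seen this work, which we understand to use curved complexes as well, and it may overlap with Section~\ref{sec:curved}.

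\subsection{Application}

In~\cite[\S 7.7]{rv} it is deduced from Theorem~\ref{thm:main} that the standard multiplicities of indecomposable tilting objects are the coefficients of the canonical basis for the dual realization. This formula therefore also holds without the bifunctoriality assumption.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions and assumptions}
\label{ss:conventions}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\fh=(V,(\alpha_s^\vee)_{s\in S},(\alpha_s)_{s\in S})$ be a realization over a field $\bk$ in the sense of~\cite{ew}. Thus $\alpha_s^\vee\in V$, $\alpha_s\in V^*$, and $s(y)=y-\la\alpha_s,y\ra\alpha_s^\vee$ for $y\in V$. The dual realization is $\fh^*=(V^*,(\alpha_s)_{s\in S},(\alpha^\vee_s)_{s\in S})$. We assume that both $\fh$ and $\fh^*$ satisfy the following conditions.
\begin{enumerate}
\item The realization is balanced and satisfies Demazure surjectivity.
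\item If $s\neq t$ and $m_{st}<\infty$, the two-colored quantum binomial coefficients $\genfrac{[}{]}{0pt}{}{m_{st}}{k}$ vanish for $0<k<m_{st}$; see~\cite{abe2,hazi}.
\item For each parabolic subgroup of type $\mathsf{H}_3$ there is a relation of the form~\cite[(5.12)]{ew} which is compatible with the localization of~\cite{ew2}.
\end{enumerate}
By Demazure surjectivity we have $\alpha_s^\vee\neq0$, and we can fix $\rho_s\in V$ with $\la\alpha_s,\rho_s\ra=1$. Otherwise these conditions are used only through the results quoted in this section.

Set $R=\operatorname{Sym}(V^*)$ and $A=\operatorname{Sym}(V)$, with $V^*$ and $V$ in degree $2$. Let $Q$ be the graded domain obtained from $A$ by inverting all the elements $w(\alpha_s^\vee)$. We fix dual bases $(x_i)$ of $V^*$ and $(y_i)$ of $V$. Graded modules are shifted by the rule $M(1)_n=M_{n+1}$, and a graded free module with a basis in degrees $n_1,\dots,n_r$ has \emph{graded rank} $\sum_i q^{n_i}$.

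An \emph{expression} is a word $\uw=(s_1,\dots,s_n)$ in $S$, of length $\ell(\uw)=n$. A \emph{subexpression} is a sequence $e\in\{0,1\}^n$, and we set $\uw^e=s_1^{e_1}\cdots s_n^{e_n}\in W$. An index $i$ is \emph{up} if $x=s_1^{e_1}\cdots s_{i-1}^{e_{i-1}}$ satisfies $xs_i>x$, and \emph{down} otherwise. The \emph{defect} $\df(e)$ is the number of up indices with $e_i=0$ minus the number of down indices with $e_i=0$. For expressions $\uv,\uw$ we set
\[
r_{\uv,\uw}=\sum_{(e,e')\,:\ \uv^e=\uw^{e'}}q^{\df(e)+\df(e')}.
\]

\subsection{The diagrammatic category}
\label{ss:diag}

Let $\Diag=\Diag(\fh)$ be the graded monoidal category of~\cite[\S 5]{ew}. Its objects are the symbols $B_\uw$, its product is denoted $\star$, and its morphisms are linear combinations of diagrams, made of strands and of boxes labeled by elements of $R$. The two ``dots'' of color $s$ will be denoted $\epsilon_s:B_s\to B_\varnothing$ and $\eta_s:B_\varnothing\to B_s$. They have degree $1$, and the barbell and polynomial forcing relations give
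\begin{equation}
\label{eq:dots}
\epsilon_s\eta_s=\alpha_s,\qquad
\id_{B_s}\star\, x=s(x)\star\id_{B_s}+\la x,\alpha_s^\vee\ra\,\eta_s\epsilon_s\quad(x\in V^*).
\end{equation}
We write $\Diag^\oplus$ for the category obtained by adjoining shifts $(m)$ and finite direct sums, with morphisms of degree $0$. We use two results from~\cite[Theorem~6.12, Corollary~6.14, Theorem~6.26]{ew}.
\begin{itemize}
\item[(D1)] As a left or right $R$-module, $\Hom^\bullet_\Diag(B_\uv,B_\uw)$ is graded free of graded rank $r_{\uv,\uw}$. In particular $\End^\bullet_\Diag(B_\varnothing)=R$.
\item[(D2)] The karoubian envelope of $\Diag^\oplus$ is Krull--Schmidt, with indecomposable objects $B_w(m)$ for $(w,m)\in W\times\Z$. If $\uw$ is a reduced expression for $w$, then $B_\uw$ is the direct sum of $B_w$ and of objects $B_x(m)$ with $x<w$.
\end{itemize}

Applying $\bk\otimes_R(-)$, resp.~$(-)\otimes_R\bk$, to the graded morphism spaces of $\Diag$, we obtain a category $\oDiag$, resp.~$\uDiag$. Its objects are overlined, resp.~underlined, and its graded morphism spaces are finite-dimensional. The category $\Diag$ still acts on the right of $\oDiag$. Objects attached to $\fh^*$ carry a superscript $\wedge$; for this realization $A$ plays the role of $R$.

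\begin{lemma}
\label{lem:closed}
We have $\End^\bullet_{\oDiag}(\oB_\varnothing)=\bk$. If $\uw\neq\varnothing$, any composition $\oB_\varnothing\to\oB_\uw\to\oB_\varnothing$ is zero.
\end{lemma}

\begin{proof}
The first claim follows from (D1). Given a diagram with empty boundary, assign to it $0$ if it contains a strand, and the constant term of the product of its boxes otherwise. This rule respects the relations for adding and multiplying boxes. It respects the barbell relation because $\alpha_s$ has no constant term, and all other defining relations involve only diagrams with strands. Hence it defines a linear form on $\End^\bullet_\Diag(B_\varnothing)=R$, which is the quotient map $R\to\bk$. A diagram which factors through $B_\uw$ contains a strand.
\end{proof}

\subsection{Abe's category}
\label{ss:abe}

For $s\in S$, consider the graded $A$-bimodule $C_s=A\otimes_{A^s}A(1)$ and its elements
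\[
c_s^0=\rho_s\otimes1-1\otimes s(\rho_s),\qquad c_s^1=1\otimes\rho_s-\rho_s\otimes1
\]
of degree $1$. The elements $\rho_s+s(\rho_s)$, $\rho_s s(\rho_s)$ and $y-\la\alpha_s,y\ra\rho_s$ (for $y\in V$) are $s$-invariant. In the ring $A\otimes_{A^s}A$ we therefore have
\begin{equation}
\label{eq:c}
y\otimes1-1\otimes s(y)=\la\alpha_s,y\ra c_s^0,\qquad
1\otimes y-y\otimes1=\la\alpha_s,y\ra c_s^1,\qquad
c_s^0c_s^1=0.
\end{equation}
It follows that $f\cdot c_s^0=c_s^0\cdot f$ and $f\cdot c_s^1=c_s^1\cdot s(f)$ for $f\in A$. Since $(1,\rho_s)$ is a basis of $A$ over $A^s$, both $(1\otimes1,c_s^0)$ and $(1\otimes1,c_s^1)$ are bases of the right $A$-module $C_s$. Since $c_s^0+c_s^1=1\otimes\alpha_s^\vee$, the pair $(c_s^0,c_s^1)$ is a basis of $C_s\otimes_AQ$.

For $\uw=(s_1,\dots,s_n)$ we set $C_\uw=C_{s_1}\otimes_A\cdots\otimes_AC_{s_n}$, with $C_\varnothing=A$. The elements $c^e=c_{s_1}^{e_1}\otimes\cdots\otimes c_{s_n}^{e_n}$ form a basis of $C_\uw\otimes_AQ$, and
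\begin{equation}
\label{eq:ce}
f\cdot c^e=c^e\cdot(\uw^e)^{-1}(f)\qquad(f\in A).
\end{equation}
For $x\in W$, let $C_\uw^x$ be the $Q$-span of the $c^e$ with $\uw^e=x$. Let $\Abe(\uv,\uw)$ be the graded space of bimodule maps $C_\uv\to C_\uw$ which, after applying $(-)\otimes_AQ$, send $C_\uv^x$ into $C_\uw^x$ for all $x\in W$. These are the morphism spaces between Bott--Samelson objects in Abe's category for $\fh^*$.

\begin{theorem}[Abe~\cite{abe1}, {\cite[Theorem~3.15]{abe2}}]
\label{thm:abe}
There are isomorphisms of graded $A$-bimodules $\Hom^\bullet_{\Diag(\fh^*)}(B^\wedge_\uv,B^\wedge_\uw)\simto\Abe(\uv,\uw)$ which are compatible with composition and with monoidal products.
\end{theorem}

\subsection{Standard, costandard and tilting objects}
\label{ss:perverse}

Following~\cite[Chap.~4]{amrw1} we set
\[
\BE(\fh)=\Kb(\Diag^\oplus),\qquad\RE(\fh)=\Kb(\oDiag{}^\oplus),\qquad\LE(\fh)=\Kb(\uDiag^\oplus).
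\]
These categories do not change if the additive categories are replaced by their karoubian envelopes~\cite[Lemma~4.9.1]{amrw1}, so that $\oB_w$ and $\uB_w$ make sense in them. Both $[1]$ and $(1)$ change the sign of differentials, and $\la1\ra=(-1)[1]$ does not. (Omitting the sign in $(1)$ gives an isomorphic functor.) The product $\star$ extends to $\BE(\fh)$, and to a right action of $\BE(\fh)$ on $\RE(\fh)$, by taking total complexes.

For $s\in S$, consider the complexes
\[
\Delta_s=\bigl(B_s\xrightarrow{\epsilon_s}B_\varnothing(1)\bigr),\qquad
\nabla_s=\bigl(B_\varnothing(-1)\xrightarrow{\eta_s}B_s\bigr),
\]
with $B_s$ in degree $0$. Objects $\Delta_w,\nabla_w\in\BE(\fh)$ are defined for all $w\in W$ in~\cite{arv}; their images in $\RE(\fh)$ are $\oDelta_w,\onabla_w$. We use the following facts, from~\cite[Proposition~6.11, (9.2), Theorem~9.6 and \S 9.5]{arv}. See also~\cite[\S 4.2]{amrw1} for (P1) and~\cite[Appendix~A]{ar} for (P3).
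\begin{itemize}
\item[(P1)] If $w=s_1\cdots s_n$ is reduced, then $\Delta_w\cong\Delta_{s_1}\star\cdots\star\Delta_{s_n}$ and $\nabla_w\cong\nabla_{s_1}\star\cdots\star\nabla_{s_n}$. Moreover $\Delta_s\star\nabla_s\cong B_\varnothing\cong\nabla_s\star\Delta_s$.
\item[(P2)] The space $\Hom_{\RE(\fh)}(\oDelta_x,\onabla_y\la b\ra[a])$ is $1$-dimensional if $x=y$ and $a=b=0$, and vanishes otherwise.
\item[(P3)] The objects $\oDelta_w\la m\ra$ and $\onabla_w\la m\ra$ are the standard and costandard objects of a graded highest weight category, which is the heart of the ``perverse'' t-structure on $\RE(\fh)$. Its tilting objects (those with a standard and a costandard filtration) are stable under direct summands. The indecomposable ones are the $\oT_w\la m\ra$, where a costandard filtration of $\oT_w$ involves $\onabla_w$ once, and otherwise only objects $\onabla_x\la m\ra$ with $x<w$.
\end{itemize}
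By reflecting diagrams in a vertical axis, (P2) and (P3) hold in $\LE(\fh)$ too. By (P1), the functor $(-)\star\Delta_x$ is an autoequivalence of $\RE(\fh)$ which sends $\oB_\varnothing$ to $\oDelta_x$. Hence
\begin{equation}
\label{eq:endDelta}
\Hom_{\RE(\fh)}(\oDelta_x,\oDelta_x\la b\ra[a])=
\begin{cases}\bk\cdot\id&\text{if $a=b=0$;}\\0&\text{otherwise.}\end{cases}
\end{equation}

An object $M$ of a triangulated category is an \emph{iterated extension} of $M_1,\dots,M_r$ if there are morphisms $0=F_0\to\cdots\to F_r\cong M$ with successive cones $M_1,\dots,M_r$. Let $\{1\}$ be either $(1)$ or $\la1\ra$. We say that an object $M$ of $\BE$, $\RE$ or $\LE$ is \emph{$\{1\}$-filtered of type $\uw$} if (omitting bars) it is an iterated extension
\begin{enumerate}
\item[(i)] of the objects $\Delta_{\uw^e}\{\df(e)\}$, and also
\item[(ii)] of the objects $\nabla_{\uw^e}\{-\df(e)\}$.
\end{enumerate}
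Here $e$ runs once over all subexpressions of $\uw$. If $\uw$ is reduced, we require that $e=(1,\dots,1)$ come first in (i) and last in (ii).

\begin{lemma}
\label{lem:Bfiltered}
The object $B_\uw$ is $(1)$-filtered of type $\uw$. Hence so are $\oB_\uw$ and $\uB_\uw$.
\end{lemma}

\begin{proof}
For $M\in\BE(\fh)$ we have distinguished triangles
\[
M\star\Delta_s\to M\star B_s\to M(1)\xrightarrow{[1]},\qquad
M(-1)\to M\star B_s\to M\star\nabla_s\xrightarrow{[1]}.
\]
When $M$ is a shift of $\Delta_x$, use the first triangle if $xs>x$ and the second one if $xs<x$. When $M$ is a shift of $\nabla_x$, make the opposite choice. By (P1) we have
\begin{equation}
\label{eq:rouquier}
\begin{aligned}
\Delta_x\star\Delta_s&\cong\Delta_{xs},&\nabla_x\star\nabla_s&\cong\nabla_{xs}&&\text{if $xs>x$,}\\
\Delta_x\star\nabla_s&\cong\Delta_{xs},&\nabla_x\star\Delta_s&\cong\nabla_{xs}&&\text{if $xs<x$.}
\end{aligned}
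\end{equation}
The claim follows by induction on $\ell(\uw)$.
\end{proof}

\section{Curved complexes}
\label{sec:curved}

\subsection{Definition}

Consider finite formal sums
\[
X=\bigoplus_\uw\oB_\uw\otimes X_\uw,
\]
where each $X_\uw$ is a graded free right $A$-module of finite rank. For two such sums and $a\in\Z$ we set
\[
\cHom^a(X,Y)=\bigoplus_{\uv,\uw}\Hom^a_{\oDiag}(\oB_\uv,\oB_\uw)\otimes_\bk\Hom^\bullet_A(X_\uv,Y_\uw).
\]
We call $a$ the \emph{degree}, and we grade $\cHom^a(X,Y)$ by giving $\phi\otimes g$ the \emph{weight} $\deg(g)-a$. Composition is defined factor by factor, without signs. The endomorphism
\[
\omega_X=\sum_i(\id\star\, x_i)\otimes y_i
\]
of $X$ has degree $2$ and weight $0$, and $f\omega_X=\omega_Yf$ for every $f:X\to Y$.

A \emph{curved complex} is such a sum $X$, together with $\delta_X\in\cHom^1(X,X)$ of weight $0$ which satisfies $\delta_X^2=\omega_X$. If $X,Y$ are curved complexes, the formula
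\[
df=\delta_Yf-(-1)^af\delta_X\qquad(f\in\cHom^a(X,Y))
\]
makes $\cHom(X,Y)$ a bounded complex of graded free $A$-modules of finite rank. Its cohomology is denoted $H^a(X,Y)$. A \emph{strict morphism} is a closed morphism of degree $0$ and weight $0$. The shift $X\la1\ra$ is obtained by replacing each $X_\uw$ by $X_\uw(1)$ and keeping $\delta_X$. We say that $X$ is an \emph{iterated extension} of curved complexes $X_1,\dots,X_r$ if it is strictly isomorphic to $X_1\oplus\cdots\oplus X_r$ endowed with an upper triangular differential whose diagonal entries are the $\delta_{X_i}$.

These definitions also make sense over the $A$-algebras $Q$ and $\bk=A/VA$. A curved complex $X$ thus has a \emph{localization} $X_Q$ and a \emph{reduction} $\oX$, and
\[
\cHom(X_Q,Y_Q)=\cHom(X,Y)\otimes_AQ,\qquad\cHom(\oX,\oY)=\cHom(X,Y)\otimes_A\bk.
\]

\subsection{Reduction}

Over $\bk$ we have $\omega=0$. We can therefore regard $\oX$ as a bounded complex over $\oDiag{}^\oplus$, whose $j$-th term is
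\[
\bigoplus_\uw\oB_\uw(j)\otimes(X_\uw\otimes_A\bk)_j.
\]
Reduction commutes with $\la1\ra$, and sends iterated extensions to iterated extensions in $\RE(\fh)$. A map from the $j$-th term of $\oX$ to the $(j+a)$-th term of $\oY\la b\ra$ is a sum of tensor products of a diagram of degree $a$ and a linear map of degree $a+b$. Hence the part of weight $b$ in $\cHom(\oX,\oY)$ is the usual complex of morphisms from $\oX$ to $\oY\la b\ra$, and
\[
H^a(\oX,\oY)=\bigoplus_{b\in\Z}\Hom_{\RE(\fh)}(\oX,\oY\la b\ra[a]).
\]

\begin{lemma}
\label{lem:nakayama}
If $H^a(\oX,\oY)=0$ for all $a\neq0$, then $H^0(X,Y)$ is graded free over $A$, and reduction induces an isomorphism $H^0(X,Y)\otimes_A\bk\simto H^0(\oX,\oY)$.
\end{lemma}

\begin{proof}
A bounded complex of graded free $A$-modules of finite rank is the direct sum of a contractible complex and of a complex of graded free modules whose differential vanishes modulo $V$. For $\cHom(X,Y)$, the assumption says that the second summand is concentrated in degree $0$.
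\end{proof}

\subsection{Three functors}
\label{ss:functors}

Fix $s\in S$. Let $A_s$ be the right $A$-module $A$, with left action $f\cdot m=s(f)m$. An \emph{$s$-triple} consists of a graded $A$-bimodule $N$, graded free of finite rank on the right, and of bimodule maps $\iota:A_s\to N$ and $p:N\to A_s$ of degree $1$ such that
\begin{equation}
\label{eq:triple}
p\iota(m)=m\alpha_s^\vee,\qquad ny-yn=\la\alpha_s,y\ra\,\iota p(n)\qquad(m\in A_s,\ n\in N,\ y\in V).
\end{equation}

Given an $s$-triple and a curved complex $X$, we set
\[
X'=\bigoplus_\uw\oB_\uw\otimes(X_\uw\otimes_AN),\qquad
X''=\bigoplus_\uw(\oB_\uw\star B_s)\otimes(X_\uw\otimes_AA_s).
\]
Any $f:X\to Y$ induces $f':X'\to Y'$ and $f'':X''\to Y''$, by tensoring with identity maps. The morphisms
\[
\mathsf{u}=\epsilon_s\otimes\iota:X''\to X',\qquad\mathsf{v}=\eta_s\otimes p:X'\to X''
\]
have degree $1$ and weight $0$, and satisfy $\mathsf{u}f''=f'\mathsf{u}$ and $\mathsf{v}f'=f''\mathsf{v}$. (Here and in the next proof we omit the identity maps of $\oB_\uw$ and $X_\uw$.) We set
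\[
\sF(X)=X'\oplus X'',\qquad
\delta_{\sF(X)}=\begin{pmatrix}\delta_X'&\mathsf{u}\\\mathsf{v}&-\delta_X''\end{pmatrix}.
\]

\begin{lemma}
The object $\sF(X)$ is a curved complex.
\end{lemma}

\begin{proof}
The off-diagonal entries of $\delta_{\sF(X)}^2$ vanish. Write $y^L$ and $y^R$ for left and right multiplication by $y$ on $N$ or $A_s$. By~\eqref{eq:dots} and~\eqref{eq:triple}, the first diagonal entry is
\[
\sum_ix_i\otimes y_i^L+\alpha_s\otimes\iota p
=\sum_ix_i\otimes\bigl(y_i^L+\la\alpha_s,y_i\ra\iota p\bigr)
=\sum_ix_i\otimes y_i^R=\omega_{X'}.
\]
On $A_s$ we have $y^L=s(y)^R$, and $\sum_ix_i\otimes s(y_i)=\sum_is(x_i)\otimes y_i$. So the second diagonal entry is
\[
\sum_i(x_i\star\id_{B_s})\otimes y_i^L+\eta_s\epsilon_s\otimes(\alpha_s^\vee)^R
=\sum_i\bigl(s(x_i)\star\id_{B_s}+\la x_i,\alpha_s^\vee\ra\eta_s\epsilon_s\bigr)\otimes y_i^R,
\]
which is $\omega_{X''}$ by~\eqref{eq:dots}.
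\end{proof}

For $f$ of degree $a$ we set $\sF(f)=\operatorname{diag}(f',(-1)^af'')$. Then $\sF$ is an additive dg functor, which commutes with $\la1\ra$ and preserves iterated extensions.

Define $\iota_s:A_s\to C_s$ by $\iota_s(m)=c_s^1m$, and $p_s:C_s\to A_s$ by $p_s(f\otimes g)=s(f)g$. Then
\[
(C_s,\iota_s,p_s),\qquad(A_s(-1),\id,\alpha_s^\vee),\qquad(A_s(1),\alpha_s^\vee,\id)
\]
are $s$-triples, where $\alpha_s^\vee$ acts on the right. For the first one this follows from~\eqref{eq:c}, and for the others from the formula $y-s(y)=\la\alpha_s,y\ra\alpha_s^\vee$. We denote the associated functors by $\sT_s$, $\sD_s$ and $\sN_s$ respectively.

Modulo $V$, the map $\mathsf{v}$ vanishes for $\sD_s$ and the map $\mathsf{u}$ vanishes for $\sN_s$. What remains is the total complex of a product with $\Delta_s$ or $\nabla_s$, up to signs which do not affect its isomorphism class. Thus
\begin{equation}
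\label{eq:reduction}
\overline{\sD_s(X)}\cong\oX\star\Delta_s,\qquad\overline{\sN_s(X)}\cong\oX\star\nabla_s.
\end{equation}

The two bases of $C_s$ in~\S\ref{ss:abe} give exact sequences of bimodules
\begin{gather*}
0\to A_s(-1)\xrightarrow{\ \iota_s\ }C_s\xrightarrow{f\otimes g\mapsto fg}A(1)\to0,\\
0\to A(-1)\xrightarrow{1\mapsto c_s^0}C_s\xrightarrow{\ p_s\ }A_s(1)\to0.
\end{gather*}
Using these maps on $X'$ and the identity on $X''$, we obtain strict morphisms
\begin{gather}
\label{eq:seq1}\sD_s(X)\to\sT_s(X)\to X\la1\ra,\\
\label{eq:seq2}X\la-1\ra\to\sT_s(X)\to\sN_s(X).
\end{gather}
On each coefficient module these are short exact sequences of graded free right modules, hence split. In both cases, $\sT_s(X)$ is therefore an extension of the outer terms.

\subsection{Tilting curved complexes}
\label{ss:tilting}

Let $\wT_\varnothing=\oB_\varnothing\otimes A$, with zero differential. This is a curved complex because $V^*$ acts by zero on $\oB_\varnothing$. For $\uw=(s_1,\dots,s_n)$ we set
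\[
\wT_\uw=\sT_{s_n}\cdots\sT_{s_1}(\wT_\varnothing),
\]
and we denote by $\oT_\uw$ the reduction of $\wT_\uw$.

\begin{example}
We have $\wT_s=(\oB_\varnothing\otimes C_s\rightleftarrows\oB_s\otimes A_s)$. Its reduction is the familiar tilting complex $\oB_\varnothing(-1)\to\oB_s\to\oB_\varnothing(1)$.
\end{example}

To each subexpression $e$ of $\uw$ we attach curved complexes $X_e$ and $Y_e$. They are obtained from $\wT_\varnothing$ by applying, for $i=1,\dots,n$ in turn, the functor given by the following table.
\[
\begin{array}{c|cccc}
&\text{up, $e_i=1$}&\text{up, $e_i=0$}&\text{down, $e_i=1$}&\text{down, $e_i=0$}\\\hline
X_e&\sD_{s_i}&\la1\ra&\sN_{s_i}&\la-1\ra\\
Y_e&\sN_{s_i}&\la-1\ra&\sD_{s_i}&\la1\ra
\end{array}
\]
By~\eqref{eq:reduction} and~\eqref{eq:rouquier}, in $\RE(\fh)$ we have
\begin{equation}
\label{eq:XY}
\oX_e\cong\oDelta_{\uw^e}\la\df(e)\ra,\qquad\oY_e\cong\onabla_{\uw^e}\la-\df(e)\ra.
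\end{equation}

\begin{prop}
\label{prop:tilting}
Let $\uv,\uw$ be expressions.
\begin{enumerate}
\item The object $\oT_\uw$ is $\la1\ra$-filtered of type $\uw$.
\item We have $H^a(\oT_\uv,\oT_\uw)=0$ for $a\neq0$.
\item The $A$-module $H^0(\wT_\uv,\wT_\uw)$ is graded free of graded rank $r_{\uv,\uw}$, and reduction induces an isomorphism $H^0(\wT_\uv,\wT_\uw)\otimes_A\bk\simto H^0(\oT_\uv,\oT_\uw)$.
\end{enumerate}
\end{prop}

\begin{proof}
By induction on $\ell(\uw)$, the curved complex $\wT_\uw$ is an iterated extension of the $X_e$. Indeed, $\sT_s$ preserves iterated extensions, and to $\sT_s(X_e)$ we apply~\eqref{eq:seq1} if $\uw^es>\uw^e$ and~\eqref{eq:seq2} otherwise. The opposite choices show that $\wT_\uw$ is an iterated extension of the $Y_e$. If $\uw$ is reduced, then $X_{(1,\dots,1)}$ comes first and $Y_{(1,\dots,1)}$ comes last. Now (1) follows from~\eqref{eq:XY}.

By (P2), the space $\Hom(\oDelta_x\la m\ra,\onabla_y\la-m'\ra\la b\ra[a])$ is $1$-dimensional if $x=y$, $a=0$ and $b=m+m'$, and zero otherwise. With (1), this gives (2) and shows that $H^0(\oT_\uv,\oT_\uw)$ has graded dimension $r_{\uv,\uw}$. Then (3) follows from Lemma~\ref{lem:nakayama}.
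\end{proof}

\section{A functor \texorpdfstring{$\V$}{V}}
\label{sec:V}

\subsection{Statement}

For a curved complex $X$ we set
\[
\V(X)=X_\varnothing.
\]
For $f:X\to Y$ we let $\V(f)$ be the component of $f$ in
\[
\End^\bullet_{\oDiag}(\oB_\varnothing)\otimes\Hom_A^\bullet(X_\varnothing,Y_\varnothing)=\Hom^\bullet_A(X_\varnothing,Y_\varnothing).
\]
By Lemma~\ref{lem:closed}, $\V$ respects composition and kills all morphisms of nonzero degree. In particular it kills the differentials $\delta_X$, hence all coboundaries. It therefore induces morphisms of graded $A$-modules
\[
\V:H^0(X,Y)\to\Hom^\bullet_A(\V(X),\V(Y)).
\]
The same definition applies over $\bk$ and over $Q$, and $\V$ commutes with reduction and localization.

If $\sF$ is the functor attached to an $s$-triple $(N,\iota,p)$, then by construction $\V\circ\sF=\V(-)\otimes_AN$. Hence the modules $\V(X_e)$ are free of rank $1$, and
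\[
\V(\wT_\uw)=C_\uw.
\]

\begin{theorem}
\label{thm:V}
For any expressions $\uv,\uw$, the functor $\V$ induces an isomorphism
\[
H^0(\wT_\uv,\wT_\uw)\simto\Abe(\uv,\uw).
\]
\end{theorem}

\subsection{Localization}

If $N$ is one of the three bimodules of~\S\ref{ss:functors}, then $N\otimes_AQ$ is a $Q$-bimodule. (For $C_s$, use the basis $(c_s^0,c_s^1)$ and the fact that $s$ preserves $Q$.) So the functors $\sT_s,\sD_s,\sN_s$ and the morphisms~\eqref{eq:seq1}--\eqref{eq:seq2} are defined over $Q$, compatibly with localization.

\begin{lemma}
\label{lem:split}
There is a decomposition $(\wT_\uw)_Q=\bigoplus_eZ_e$ of curved complexes over $Q$, indexed by the subexpressions of $\uw$, such that $\V(Z_e)=c^eQ$. Up to shifts, $Z_e$ is strictly isomorphic to both $(X_e)_Q$ and $(Y_e)_Q$.
\end{lemma}

\begin{proof}
Let $Z$ be a curved complex over $Q$. The composition $\sD_s(Z)\to\sT_s(Z)\to\sN_s(Z)$ is multiplication by $\alpha_s^\vee$ on $Z'$ and the identity on $Z''$, so it is a strict isomorphism. It therefore splits~\eqref{eq:seq2}, and we obtain
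\[
\sT_s(Z)=Z\la-1\ra\oplus\sD_s(Z),\qquad\sD_s(Z)\cong\sN_s(Z).
\]
The functor $\V$ sends the two summands to $\V(Z)\otimes c_s^0$ and $\V(Z)\otimes c_s^1$. The lemma follows by induction on $\ell(\uw)$.
\end{proof}

\begin{lemma}
\label{lem:pieces}
Let $e$ be a subexpression of $\uv$, and let $e'$ be a subexpression of $\uw$.
\begin{enumerate}
\item If $\uv^e\neq\uw^{e'}$, then $H^0(Z_e,Z_{e'})=0$.
\item If $\uv^e=\uw^{e'}$, then $\V$ is injective on $H^0(Z_e,Z_{e'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, up to shifts and compatibly with $\V$, the module $H^0(Z_e,Z_{e'})$ identifies with both $H^0(X_e,Y_{e'})\otimes_AQ$ and $H^0(X_e,X_{e'})\otimes_AQ$.

In case (1) we have $H^a(\oX_e,\oY_{e'})=0$ for all $a$, by~\eqref{eq:XY} and (P2). Hence $H^0(X_e,Y_{e'})=0$ by Lemma~\ref{lem:nakayama}.

In case (2), $\oX_e$ and $\oX_{e'}$ are isomorphic to shifts of the same standard object. By~\eqref{eq:endDelta} and Lemma~\ref{lem:nakayama}, $H^0(X_e,X_{e'})$ is free of rank $1$, with a generator $u$ whose reduction is a homotopy equivalence (up to shift). The reduction of $\V(u)$ is then an isomorphism between $1$-dimensional spaces, so that $\V(u)\neq0$. Since $Q$ is a domain and $\V(u)$ is a map of free modules, $\V$ is injective on $uQ$.
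\end{proof}

\subsection{Invertibility of \texorpdfstring{$\V$}{V}}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
The $A$-module $H^0(\wT_\uv,\wT_\uw)$ is free by Proposition~\ref{prop:tilting}, so it embeds in its localization
\[
H^0(\wT_\uv,\wT_\uw)\otimes_AQ=\bigoplus_{e,e'}H^0(Z_e,Z_{e'}).
\]
The functor $\V$ sends the summand indexed by $(e,e')$ to $\Hom_Q^\bullet(c^eQ,c^{e'}Q)$. By Lemma~\ref{lem:pieces}, $\V$ is therefore injective on $H^0(\wT_\uv,\wT_\uw)$, and the localization of any $\V(f)$ sends $C_\uv^x$ into $C_\uw^x$ for all $x\in W$.

By~\eqref{eq:ce}, on $C_\uv^x$ and on $C_\uw^x$ the left action of $A$ is the right action twisted by $x^{-1}$. The localization of $\V(f)$ is thus linear on the left as well as on the right. Since $C_\uw$ embeds in $C_\uw\otimes_AQ$, the same holds for $\V(f)$. We have obtained an injective map of graded $A$-modules
\[
\V:H^0(\wT_\uv,\wT_\uw)\hookrightarrow\Abe(\uv,\uw).
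\]
Both sides are graded free of graded rank $r_{\uv,\uw}$: the left one by Proposition~\ref{prop:tilting}, the right one by Theorem~\ref{thm:abe} and (D1) for $\fh^*$. So they have the same finite dimension in each degree, and our map is bijective.
\end{proof}

\begin{rmk}
Theorems~\ref{thm:abe} and~\ref{thm:V} identify $\Diag(\fh^*)$ with the category of the objects $\wT_\uw$, in such a way that $(-)\star B_s^\wedge$ corresponds to $\sT_s$. This plays here the role of the intermediate monoidal equivalence~\cite[Theorem~7.1]{rv}. We make no claim about the convolution product of~\cite{amrw1}; its bifunctoriality is avoided rather than proved.
\end{rmk}

\section{Koszul duality}
\label{sec:koszul}

In this section we prove Theorem~\ref{thm:main}. We write $\RE$ for $\RE(\fh)$ and $\LE$ for $\LE(\fh^*)$.

\subsection{Construction of the equivalence}

Let $\cE$ be the full dg subcategory of bounded complexes over $\oDiag{}^\oplus$ whose objects are the finite direct sums of complexes $\oT_\uw\la m\ra$. Theorem~\ref{thm:abe}, Theorem~\ref{thm:V} and Proposition~\ref{prop:tilting}(3) give isomorphisms
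\[
\Hom^\bullet_{\Diag(\fh^*)}(B_\uv^\wedge,B_\uw^\wedge)\otimes_A\bk
\cong H^0(\wT_\uv,\wT_\uw)\otimes_A\bk
\cong\bigoplus_{b\in\Z}\Hom_{\RE}(\oT_\uv,\oT_\uw\la b\ra)
\]
which respect gradings and composition. They define an equivalence
\[
\uDiag(\fh^*)^\oplus\simto H^0\cE,\qquad\uB^\wedge_\uw(m)\mapsto\oT_\uw\la m\ra,
\]
which intertwines $(1)$ and $\la1\ra$.

By Proposition~\ref{prop:tilting}(2), the morphism complexes of $\cE$ have cohomology only in degree $0$. Truncating them gives quasi-equivalences $H^0\cE\leftarrow\tau_{\leq0}\cE\to\cE$, which commute with the dg automorphism $\la1\ra$. A quasi-equivalence induces an equivalence between the homotopy categories $\Tr(-)$ of one-sided twisted complexes~\cite{bk}. Moreover $\Tr(H^0\cE)=\Kb(H^0\cE)$, and totalization embeds $\Tr(\cE)$ in $\RE$ as a full subcategory. We obtain a fully faithful triangulated functor
\[
\Psi:\LE\simto\Tr(H^0\cE)\simeq\Tr(\tau_{\leq0}\cE)\simto\Tr(\cE)\hookrightarrow\RE
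\]
such that $\Psi\circ(1)\cong\la1\ra\circ\Psi$ and $\Psi(\uB_\uw^\wedge)\cong\oT_\uw$.

For $n\geq0$, consider the four families of objects
\[
(\oDelta_x)_{\ell(x)<n},\qquad(\onabla_x)_{\ell(x)<n},\qquad(\oB_\uv)_{\ell(\uv)<n},\qquad(\oT_\uv)_{\ell(\uv)<n}.
\]
Together with its shifts by $(m)$, each of them generates the same strictly full triangulated subcategory $\RE_{<n}$ of $\RE$. This follows by induction on $n$ from Lemma~\ref{lem:Bfiltered} and Proposition~\ref{prop:tilting}(1). Indeed we always have $\ell(\uv^e)\leq\ell(\uv)$, and if $\uv$ is reduced then equality holds only for $e=(1,\dots,1)$. In the same way, the analogues of the first three families generate a subcategory $\LE_{<n}$ of $\LE$.

Comparing the third family in $\LE$ with the fourth one in $\RE$, we see that $\Psi$ induces an equivalence $\LE_{<n}\simto\RE_{<n}$. The union of the subcategories $\RE_{<n}$ contains all the objects $\oB_\uv(m)$, so it is $\RE$. Hence $\Psi$ is an equivalence. We define $\kappa$ to be a quasi-inverse of $\Psi$; it satisfies $\kappa\circ\la1\ra\cong(1)\circ\kappa$.

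\subsection{Standard and costandard objects}
\label{ss:standard}

Let $\uw$ be a reduced expression for $w\in W$, and let $n=\ell(w)$. By (P2), there is no nonzero morphism from $\oDelta_w$ to an object of $\RE_{<n}$, or from such an object to $\onabla_w$. The same holds in $\LE$.

By Proposition~\ref{prop:tilting}(1) and Lemma~\ref{lem:Bfiltered}, there are distinguished triangles
\[
\oDelta_w\to\oT_\uw\to M\xrightarrow{[1]},\qquad
\Psi(\uDelta_w^\wedge)\to\oT_\uw\to M'\xrightarrow{[1]}
\]
with $M,M'\in\RE_{<n}$. In both of them the first term is left orthogonal to $\RE_{<n}$. Such a triangle is determined up to isomorphism by its middle term~\cite[Proposition~1.1.9]{bbd}, so that $\Psi(\uDelta_w^\wedge)\cong\oDelta_w$.

Similarly, we have morphisms $\oT_\uw\to\onabla_w$ and $\oT_\uw\to\Psi(\unabla^\wedge_w)$ whose cones lie in $\RE_{<n}$ and whose targets are right orthogonal to $\RE_{<n}$. Hence $\Psi(\unabla_w^\wedge)\cong\onabla_w$.

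\subsection{Indecomposable objects}

It remains to show that $\Psi(\uB_w^\wedge)\cong\oT_w$ and $\kappa(\oB_w)\cong\uT_w^\wedge$. Since $(1)=\la-1\ra[1]$, we have $\kappa\circ(1)\cong\la1\ra\circ\kappa$. Thus, if $F$ is either $\Psi$ or $\kappa$, then $F$ is a triangulated equivalence which turns $(1)$ into $\la1\ra$ and preserves the standard and costandard objects. We treat both cases together, omitting bars and superscripts, and prove that $F(B_w)\cong\mathcal{T}_w$.

Let $\uw$ be a reduced expression for $w$. By Lemma~\ref{lem:Bfiltered} and the orthogonality in~\S\ref{ss:standard}, we have $\Hom(\Delta_w,B_\uw)\cong\End(\Delta_w)\neq0$. The same orthogonality shows that $\Hom(\Delta_w,B_x(m))=0$ for $x<w$. So by (D2),
\begin{equation}
\label{eq:nonzero}
\Hom(\Delta_w,B_w)\neq0.
\end{equation}
The ring $\End(B_w)$ is therefore a nonzero quotient of a local ring, and $B_w$ is indecomposable.

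By Lemma~\ref{lem:Bfiltered}, the object $F(B_\uw)$ is $\la1\ra$-filtered of type $\uw$. By (P3) it lies in the heart and is tilting. Its indecomposable direct summand $F(B_w)$ is then isomorphic to $\mathcal{T}_x\la m\ra$ for some $(x,m)$. By (P2), the dimension of the space of morphisms from a standard object to a tilting object is the multiplicity of the corresponding costandard object. Hence~\eqref{eq:nonzero} shows that $\nabla_w$ occurs in $\mathcal{T}_x\la m\ra$, so that $x\geq w$. On the other hand, $\nabla_x\la m\ra$ occurs in $\mathcal{T}_x\la m\ra$, hence in $F(B_\uw)$. So $(x,m)=(\uw^e,-\df(e))$ for some subexpression $e$. Since $x\geq w$, we must have $e=(1,\dots,1)$, and $(x,m)=(w,0)$.

This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{AMRW2}

\bibitem[Ab1]{abe1}
N.~Abe, \emph{A bimodule description of the Hecke category}, Compos. Math. \textbf{157} (2021), 2133--2159.

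\bibitem[Ab2]{abe2}
N.~Abe, \emph{A homomorphism between Bott--Samelson bimodules}, Nagoya Math. J. (2024); arXiv:2012.09414.

\bibitem[AMRW1]{amrw1}
P.~Achar, S.~Makisumi, S.~Riche, and G.~Williamson, \emph{Free-monodromic mixed tilting sheaves on flag varieties}, arXiv:1703.05843.

\bibitem[AMRW2]{amrw2}
P.~Achar, S.~Makisumi, S.~Riche, and G.~Williamson, \emph{Koszul duality for Kac--Moody groups and characters of tilting modules}, J. Amer. Math. Soc. \textbf{32} (2019), 261--310.

\bibitem[AR]{ar}
P.~Achar and S.~Riche, \emph{Modular perverse sheaves on flag varieties II: Koszul duality and formality}, Duke Math. J. \textbf{165} (2016), 161--215.

\bibitem[ARV]{arv}
P.~Achar, S.~Riche, and C.~Vay, \emph{Mixed perverse sheaves on flag varieties for Coxeter groups}, Canad. J. Math. \textbf{72} (2020), 1--55.

\bibitem[BBD]{bbd}
A.~Be{\u\i}linson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

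\bibitem[BGS]{bgs}
A.~Be{\u\i}linson, V.~Ginzburg, and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BY]{by}
R.~Bezrukavnikov and Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory \textbf{17} (2013), 1--98.

\bibitem[BK]{bk}
A.~Bondal and M.~Kapranov, \emph{Enhanced triangulated categories}, Math. USSR-Sb. \textbf{70} (1991), 93--107.

\bibitem[EE]{ee}
J.~N.~Eberhardt and A.~Eteve, \emph{Universal Koszul duality for Kac--Moody groups}, Compos. Math. \textbf{162} (2026), 1053--1092.

\bibitem[EW1]{ew}
B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016), 295--374.

\bibitem[EW2]{ew2}
B.~Elias and G.~Williamson, \emph{Localized calculus for the Hecke category}, Ann. Math. Blaise Pascal \textbf{30} (2023); arXiv:2011.05432.

\bibitem[GH]{gh}
E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. \textbf{26} (2022), 587--678.

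\bibitem[Ha]{hazi}
A.~Hazi, \emph{Existence and rotatability of the two-colored Jones--Wenzl projector}, Bull. Lond. Math. Soc. \textbf{56} (2024).

\bibitem[Ma]{mak}
S.~Makisumi, \emph{Modular Koszul duality for Soergel bimodules}, arXiv:1703.01576.

\bibitem[RV]{rv}
S.~Riche and C.~Vay, \emph{Koszul duality for Coxeter groups}, Ann. Represent. Theory \textbf{1} (2024), 335--374. Numbering as in arXiv:2303.08267.

\bibitem[So]{soergel}
W.~Soergel, \emph{Kategorie $\mathcal{O}$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\end{thebibliography}

\end{document}
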